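\documentclass[a4paper, 11pt]{amsart}
\title[Optimal BG constant for hypersurfaces]{The optimal constant in the strong Bogomolov--Gieseker inequality for hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}

\begin{document}

\begin{abstract}
For every smooth hypersurface of dimension $n \geq 2$ and degree $d$, in any characteristic, we find the largest constant $c$ such that all slope semistable sheaves of slope $t \in [0,1]$ have normalized discriminant at least $c\,t(1-t)$. For $d \geq 3$ it is $(n+2)/n$, except on cubic surfaces. The proof combines elementary modifications with a new Clifford type inequality on plane curves.
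\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation and results}
Let $X \subset \bP^{n+1}$ be a smooth hypersurface of dimension $n \geq 2$ with hyperplane class $H$. For a sheaf $E$ of positive rank, put
\[
\mu(E):=\frac{H^{n-1}\ch_1(E)}{H^n\ch_0(E)}, \qquad
\xi(E):=\frac{H^{n-2}\ch_2(E)}{H^n\ch_0(E)}.
\]
The Bogomolov--Gieseker (BG) inequality \cite{bog78, gie79} says that $\xi(E) \leq \mu(E)^2/2$ if $E$ is slope semistable. Koseki \cite[Theorem 1.2]{kos23a} improved this, for slopes in $[0,1]$, to $\xi(E) \leq \Xi(\mu(E))$, where
\[
\Xi(t)=
\begin{cases}
\frac13t^2-\frac1{12}t & (t \in [0,1/2]), \\
\frac13t^2+\frac5{12}t-\frac14 & (t \in [1/2,1]).
\end{cases}
\]
Because of the line bundles $\mcO_X$ and $\mcO_X(1)$, any correction to the BG inequality has to vanish at $t=0$ and $t=1$. We determine the best correction of the form $c\,t(1-t)/2$ on every $X$.

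\begin{thm}[Theorem \ref{thm:general}, Proposition \ref{prop:sharp}] \label{thm:main}
Let $X \subset \bP^{n+1}$ be a smooth hypersurface of degree $d \geq 1$ and dimension $n \geq 2$ over an algebraically closed field of arbitrary characteristic. Put
\[
c(n,d):=
\begin{cases}
(n+1)/(n-1) & (d=1), \\
1 & (d=2), \\
5/3 & (d=3,\ n=2), \\
(n+2)/n & (\text{otherwise}).
\end{cases}
\]
Then every slope semistable torsion free sheaf $E$ on $X$ with $t=\mu(E) \in [0,1]$ satisfies
\begin{equation} \label{eq:main}
\xi(E) \leq \frac12t^2-\frac{c(n,d)}{2}\,t(1-t).
\end{equation}
On each such $X$, equality holds for some $E$ with $0<t<1$. Thus there is no $X$ on which the constant can be increased.
\end{thm}

The function $\Xi$ depends on neither $n$ nor $d$. We also obtain the best bound of this kind, without prescribing its shape.

\begin{cor} \label{cor:uniform}
In the situation of Theorem \ref{thm:main}, we have
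\[
\xi(E) \leq t^2-\frac t2.
\]
In characteristic zero, fix $d \geq 1$ and a rational number $t \in (0,1)$. Then $t^2-t/2$ is the supremum of $\xi(E)$ over all slope semistable sheaves of slope $t$ on smooth hypersurfaces of degree $d$ and any dimension $n \geq 2$.
\end{cor}

We have $t^2-t/2<\Xi(t)$ for all $0<t<1$. On $\bP^3$, the bound \eqref{eq:main} is $\frac32t^2-t$, which improves the separate bound of \cite[Theorem 1.1]{kos23a} for all $t \neq 0,\frac12,1$.

On surfaces the same method gives a further estimate, which is stronger than \eqref{eq:main} when $t$ is close to $0$ or $1$.

\begin{prop} \label{prop:gap}
Let $X \subset \bP^3$ be a smooth surface of degree $d \geq 4$, in any characteristic. Every slope semistable torsion free sheaf $E$ on $X$ with $t=\mu(E) \in (0,1)$ satisfies
\[
\xi(E) \leq \frac t2-\frac{d+4}{3d(d-1)}.
\]
\end{prop}

\subsection{Idea of proof}
There are two ingredients.

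(1) \emph{Restriction of a minimal counterexample.} Suppose that \eqref{eq:main} fails, and take the worst counterexample of the least rank. Its restriction to a hyperplane section need not be semistable, but its Harder--Narasimhan slopes lie in an explicit interval (Lemma \ref{lem:restriction}). This interval is exactly short enough to pass from $c(n-1,d)$ to $c(n,d)$. Thus the problem reduces to surfaces.

(2) \emph{A Clifford type inequality on plane curves.} On a surface, the Riemann--Roch theorem turns the problem into an estimate for $\sum_{j=0}^{d-4}h^0(M(j))$, where $M$ is a stable bundle on a plane curve $C$ of degree $d$. To reach the optimal constant, the estimate has to be sharp for $M=T_{\bP^2}(-1)|_C$. We prove such an estimate in Theorem \ref{thm:clifford}, by recording the conditions that $d$ collinear points of $C$ impose on the sections of all the twists of $M$.

\subsection{What is not proved}
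On a fixed $X$, we do not determine the largest value of $\xi$ at every slope. Already on $\bP^2$ this is governed by the Drezet--Le Potier curve \cite{dlp85} and not by a parabola. In characteristic zero, and in the cases where $c(n,d)=(n+2)/n$, we show that \eqref{eq:main} is attained at all the slopes $p/(n+1)$ with $0 \leq p \leq n+1$. We do not treat complete intersections of higher codimension, for which an analogue of (2) is missing.

\subsection{Relation with the existing works}
The plan of restricting a minimal counterexample to a curve, and then using Riemann--Roch and a Clifford type inequality, is due to Li \cite{li19}. It builds on Feyzbakhsh's restriction theorem for tilt-stability \cite{fey22}, which is also used in \cite{kos23a}. Unstable restrictions with controlled slopes were introduced into this plan in \cite{fklr25} and \cite[Lemma 4.1]{xu25}. Lemma \ref{lem:restriction} is a version of the latter result. We prove it by elementary modifications, in the manner of Langer \cite[Section 5]{lan04}. A least rank argument of the same kind appears, for a particular family of Calabi--Yau threefolds, in \cite[Appendix B]{msw26}.

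The closest results since \cite{kos23a} that we know of are those of Xu \cite[Theorems 1.3 and 1.4]{xu25} for $d=5$ and $n \leq 3$. They use the Clifford type inequality of Feyzbakhsh--Li \cite{fl21} for plane curves. On the quintic threefold our bound $\frac43t^2-\frac56t$ is at least as strong as Xu's at every slope. At $t=1/2$ it gives $\xi \leq -1/12$, whereas Xu obtains $-1/20$ and Toda \cite{tod17} conjectured $-0.026\ldots$. On the quintic surface, Theorem \ref{thm:main} and Proposition \ref{prop:gap} together improve Xu's bound at every slope in $(0,1)$. For sheaves of rank two on surfaces in $\bP^3$, see Schmidt--Sung \cite{ss18}.

\subsection{Plan of the paper}
Section \ref{sec:pre} collects the known facts that we need. Section \ref{sec:restr} contains the restriction lemma, and Section \ref{sec:curve} the Clifford type inequality. We treat surfaces in Section \ref{sec:surface}. In Section \ref{sec:hyper} we pass to higher dimensions and give the examples with equality.

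\begin{NaC}
The ground field is algebraically closed, of any characteristic. The letter $X$ denotes a smooth hypersurface of degree $d$ and dimension $n$. Stability and semistability refer to the slope $\mu$, and semistable sheaves are torsion free. We write $\deg E:=H^{n-1}\ch_1(E)$, so that $\mu(E)=\deg E/(d\rk E)$. This normalization is also used on plane curves. We abbreviate Harder--Narasimhan to HN. An \emph{average} over the factors of a filtration is always weighted by rank.
\end{NaC}

\section{Preliminaries} \label{sec:pre}
\subsection{The classical BG inequality}
The following is due to Bogomolov and Gieseker in characteristic zero, and to Koseki in positive characteristic.

\begin{thm}[{\cite{bog78, gie79}, \cite[Theorem 1.4]{kos23b}}] \label{thm:bg}
Every semistable sheaf $E$ on a smooth hypersurface of dimension $n \geq 2$ satisfies $\xi(E) \leq \mu(E)^2/2$.
\end{thm}

\subsection{The restricted tangent bundle}
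Let $Q_X:=T_{\bP^{n+1}}(-1)|_X$. It has slope $1/(n+1)$ and sits in the Euler sequence
\begin{equation} \label{eq:euler}
0 \to \mcO_X(-1) \to \mcO_X^{\oplus (n+2)} \to Q_X \to 0.
\end{equation}
We include a proof of the following standard fact.

\begin{lem} \label{lem:tangent}
Let $n \geq 1$, and let $G$ be a globally generated vector bundle on $X$ with $H^0(G^\vee)=0$. Then every nonzero torsion free quotient $F$ of $G$ has $\deg F \geq d-1$, and $\deg F \geq d$ if $n \geq 3$.

In particular, $Q_X$ is stable if $n=1$, $d \geq 3$, or if $n \geq 3$, $d \geq 2$. It is semistable if $n=2$, $d \geq 3$.
\end{lem}
\begin{proof}
There is an injection $\mcO_X^{\oplus \rk F} \to F^{\vee\vee}$. It is not an isomorphism because $H^0(G^\vee)=0$, so $\deg F>0$. If $n \geq 3$, we conclude by $\Pic(X)=\bZ H$. If $n \leq 2$, let $C$ be $X$ itself or a general plane section of $X$. Then $\det F|_C$ is globally generated of positive degree. A divisor of degree at most $d-2$ on $C$ imposes independent conditions on $K_C=\mcO_C(d-3)$, so it does not move. Hence $\deg F \geq d-1$.

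For $d \geq 2$ we have $H^0(Q_X^\vee)=0$, as $X$ lies in no hyperplane. Therefore a torsion free quotient of $Q_X$ of rank between $1$ and $n$ has slope at least $(d-1)/(dn)$, and at least $1/n$ if $n \geq 3$.
\end{proof}

\section{Restriction of a minimal counterexample} \label{sec:restr}
In this section $n \geq 2$. Fix real numbers $a \geq 1$ and $g \geq 0$, and put
\[
\phi(t):=\max\{a\,t(1-t),\ g\} \qquad (0<t<1).
\]
The case $g>0$ is needed only for Proposition \ref{prop:gap}.

\begin{lem}[cf. {\cite[Lemma 4.1]{xu25}}] \label{lem:restriction}
Suppose that there is a semistable sheaf $E$ on $X$ with
\[
t:=\mu(E) \in (0,1), \qquad \xi(E)>\frac t2-\phi(t).
\]
Then there is such a sheaf which is reflexive, has $t \leq 1/2$, and has the following property. For every smooth hyperplane section $Y$, the sheaf $E|_Y$ is torsion free and its HN slopes lie in $[m_-,m_+]$, where
\[
m_-:=1-\frac{\phi(t)}{t}, \qquad m_+:=\frac{\phi(t)}{1-t}.
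\]
\end{lem}
\begin{proof}
Define $\Phi \colon \bR \to \bR$ by
\[
\Phi(0)=0, \quad \Phi(s)=\frac s2-\phi(s) \quad (0<s<1), \quad \Phi(s+1)=\Phi(s)+s+\frac12.
\]
Then $\Phi(-s)=\Phi(s)$. The \emph{excess} $e(F):=\xi(F)-\Phi(\mu(F))$ of a sheaf $F$ is unchanged by twisting with $\mcO_X(1)$. By Theorem \ref{thm:bg}, the excesses of the semistable sheaves of a given rank form a set which has a largest element, and sheaves of integer slope have nonpositive excess.

Among the semistable sheaves of positive excess, take those of the least rank $r$, and among these take one of the largest excess. Call it $E$. After a twist, $t:=\mu(E) \in (0,1)$. Passing to the double dual does not decrease $\xi$, so we may take $E$ reflexive. Then $E$ is locally free outside a subset of codimension at least three, and $E|_Y$ is torsion free. The sheaf $E^\vee(1)$ has slope $1-t$ and the same rank and excess as $E$. The HN slopes of $E^\vee(1)|_Y$ are the numbers $1-m$, where $m$ runs over those of $E|_Y$. Hence it suffices to prove the lower bound $m_-$, with no assumption $t \leq 1/2$.

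Put $\lambda:=\Phi(t)/t=m_--\frac12$. We claim that
\begin{equation} \label{eq:star}
\Phi(s) \leq \lambda s \qquad (t-1 \leq s \leq t).
\end{equation}
For $s>0$ this holds because $\phi(s)/s$ is decreasing. For $s<0$ it follows from
\[
\frac{\phi(|s|)}{|s|} \geq \frac{\phi(t)}{1-t} \geq 1-\frac{\phi(t)}{t},
\]
where the second inequality is $\phi(t) \geq t(1-t)$.

Suppose that the last HN factor $G$ of $E|_Y$ has $\mu(G)<m_-$. Let $E'$ be the kernel of $E \to G$, and put $\rho:=\rk G/r$. Then
\[
\mu(E')=t-\rho, \qquad \xi(E')=\xi(E)-\rho\left(\mu(G)-\tfrac12\right),
\]
and therefore
\begin{equation} \label{eq:modif}
\xi(E')-\lambda\mu(E')>\xi(E)-\lambda t=e(E)>0.
\end{equation}
Since $E(-1) \subset E' \subset E$, the HN slopes of $E'$ lie in $[t-1,t]$. If $E'$ is semistable, then \eqref{eq:star} and \eqref{eq:modif} give $e(E')>e(E)$, contrary to the choice of $E$. Otherwise each HN factor $F$ of $E'$ has rank less than $r$, so $\xi(F) \leq \Phi(\mu(F)) \leq \lambda\mu(F)$. Averaging contradicts \eqref{eq:modif}.
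\end{proof}

\section{Clifford type inequality on plane curves} \label{sec:curve}
Let $C \subset \bP^2$ be a smooth curve of degree $d \geq 4$. For a vector bundle $M$ on $C$, put
\[
w_j(M):=\frac{h^0(M(j))}{\rk M}, \qquad s_i(M):=\binom i2+i\mu(M)-w_{i-2}(M),
\]
and
\begin{equation} \label{eq:sigma}
\sigma(M):=1+\sum_{i=2}^{d-2}s_i(M)
=1+\binom{d-1}{3}+\frac{d(d-3)}{2}\mu(M)-\sum_{j=0}^{d-4}w_j(M).
\end{equation}
If $M$ is filtered by subbundles, then $\sigma(M)$ is at least the average of $\sigma$ over the factors. The goal of this section is the following lower bound.

\begin{thm} \label{thm:clifford}
We have $\sigma(Q_C)=(d-1)/2$. Let $M \not\cong Q_C$ be a stable bundle of slope $m \in (0,1)$, and put $m':=\min\{m,1-m\}$. Then $\sigma(M) \geq f_d(m)$, where
\[
f_d(m):=
\begin{cases}
\frac13(4+2m') & (d=4), \\
\frac32+2(d-4)m(1-m) & (d=5,6), \\
\frac{d-1}{2}-\frac{d-4}{3}(1-m')(1-2m') & (d \geq 7).
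\end{cases}
\]
Moreover, $\sigma(M) \geq (d+4)/6$.
\end{thm}

Each $f_d$ is concave on $(0,1)$. For $d \geq 5$ we have $f_d(1/2)=\sigma(Q_C)$, so in that case the bound holds for all stable bundles of slope in $(0,1)$.

\subsection{Conditions imposed by collinear points}
The next lemma is a variant of Castelnuovo's method for vector bundles.

\begin{lem} \label{lem:rho}
Let $M$ be a semistable bundle on $C$ of any slope $m$, and write $w_j=w_j(M)$. There are numbers $\rho_{i,l} \in [0,1]$, for $0 \leq i,l \leq d-1$, such that
\begin{enumerate}
\item $\rho_{i,l+1} \leq \rho_{i,l}$ and $\rho_{i,l} \leq \rho_{i+1,l+1}$, whenever these are defined,
\item $\sum_l\rho_{i,l}=w_{i-1}-w_{i-2}$,
\item $w_{i-2} \leq \sum_l(m+i-1-l)\rho_{i,l}$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a point $o \notin C$ on a line transversal to $C$. The projection $\pi \colon C \to \bP^1$ from $o$ is separable. Let $Z$ be a general fiber of $\pi$. For an ordering $z=(z_0,\dots,z_{d-1})$ of $Z$, let $\rho^z_{i,l}\cdot\rk M$ be the rank of the evaluation map
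\[
H^0\big(M(i-1)(-z_0-\dots-z_{l-1})\big) \to M(i-1)|_{z_l}.
\]
Define $\rho_{i,l}$ as the mean of $\rho^z_{i,l}$ over all orderings $z$.

(1) Let $z'$ be obtained from $z$ by exchanging $z_l$ and $z_{l+1}$. Dropping a vanishing condition shows that $\rho^{z'}_{i,l+1} \leq \rho^z_{i,l}$. Multiplying by a linear form which vanishes at $z_{l+1}$ but not at $z_l$ shows that $\rho^z_{i,l} \leq \rho^{z'}_{i+1,l+1}$.

(2) This holds for each $z$, since $M(i-1)(-Z) \cong M(i-2)$.

(3) Let $\psi \colon T \to \bP^1$ be the Galois closure of $\pi$. The surface $\bP^2 \setminus \{o\}$ is the total space of $\mcO_{\bP^1}(1)$. Hence $C \times_{\bP^1}T$ is a divisor in the total space of $\psi^*\mcO(1)$. It is the sum of $d$ distinct sections $\Gamma_0,\dots,\Gamma_{d-1}$, which we may list in any order. They correspond to separable morphisms $q_l \colon T \to C$, and each $\mcO(\Gamma_l)$ is the pull-back of $\psi^*\mcO(1)$. Vanishing along $\Gamma_0+\dots+\Gamma_{l-1}$ therefore defines a filtration of $\psi^*\pi_*(M(i-1))$ with factors
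\[
N_l=q_l^*M \otimes \psi^*\mcO(i-1-l) \qquad (0 \leq l \leq d-1).
\]
As $q_l$ is separable, $N_l$ is semistable. Its degree divided by its rank is $(m+i-1-l)\deg\psi$.

Let $F \subset \pi_*(M(i-1))$ be the subbundle generated by global sections. It is the sum of the line bundle summands of nonnegative degree, so $\deg F=h^0(M(i-2))$. The induced filtration of $\psi^*F$ has factors $F_l \subset N_l$. Looking at a general point $\tau \in T$, we see that $\rk F_l=\rho^z_{i,l}\rk M$ for $z=(q_0(\tau),\dots,q_{d-1}(\tau))$. Thus
\[
h^0(M(i-2))\deg\psi=\sum_l\deg F_l \leq \rk M\deg\psi\sum_l(m+i-1-l)\rho^z_{i,l}.
\]
This holds for every ordering, and (3) follows.
\end{proof}

\begin{cor} \label{cor:negative}
Let $M$ be semistable of slope $m \leq 0$. Then $\sigma(M) \geq 1+\frac{d(d-3)}2m$. If also $m \geq -1$, then $\sigma(M) \geq 1+(d-3)m$.
\end{cor}
\begin{proof}
Let $2 \leq i \leq d-2$. Lemma \ref{lem:rho} (3) gives $w_{i-2} \leq \sum_l\max\{m+i-1-l,0\}$. This sum is at most $\binom i2$, and it equals $\binom i2+(i-1)m$ if $m \geq -1$.
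\end{proof}

\subsection{A combinatorial lemma}
The level sets of the array $(\rho_{i,l})$ will be sequences of the following kind.

\begin{defin}
A sequence of integers $x=(x_0,\dots,x_{d-1})$ is \emph{admissible} if the numbers $k_i:=x_i+i$ satisfy
\[
0=k_0 \leq k_1 \leq \dots \leq k_{d-1}=d,
\]
and $k_i=k_{i+1}$ occurs only when the common value is $0$ or $d$.
\end{defin}

Thus $x_0=0$ and $x_{d-1}=1$. The sequence is nondecreasing, except along an initial run $x_i=-i$ and a final run $x_i=d-i$. We put $B(x):=\sum_i\binom{x_i}{2}$, where $\binom y2=y(y-1)/2 \geq 0$ for all $y \in \bZ$.

\begin{lem} \label{lem:comb}
Let $d \geq 5$, and put
\[
(\gamma,\epsilon):=
\begin{cases}
(\frac16,\frac16) & (d=5), \\
(\frac16,\frac14) & (d=6), \\
\big(\frac{d-3}{4(d-2)},\frac{d-3}{2(d-2)}\big) & (d \geq 7).
\end{cases}
\]
Then every admissible sequence $x$ satisfies
\begin{equation} \label{eq:comb}
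\sum_{i=0}^{d-1}\Big(i-\frac{d-1}{2}-\gamma\Big)x_i+\epsilon B(x)-\gamma(d-2)(x_2-2x_1) \geq \frac{d-1}{2}-\gamma.
\end{equation}
\end{lem}
\begin{proof}
\emph{The case $d=5$.} The claim is that
\[
N:=(x_2-x_1)+5(x_3-x_2)+B(x) \geq 0.
\]
If $(x_2,x_3)=(3,2)$, then $N=2-x_1+\binom{x_1}2>0$. Otherwise a negative difference in $N$ can only come from the initial run. If there are one or two of them, they contribute $-1$ or $-6$, while $B(x)$ is at least $4$ or $10$ respectively.

\emph{The case $d=6$.} The claim is that
\[
N:=(x_2-x_1)+5(x_3-x_2)+4(x_4-x_3)+\tfrac34B(x) \geq 0.
\]
If $(x_3,x_4)=(3,2)$, we use $x_2 \leq 4$ to get
\[
N=14+\Big(\tfrac34\tbinom{x_1}2-x_1\Big)+\Big(\tfrac34\tbinom{x_2}2-4x_2\Big) \geq 14-\tfrac54-\tfrac{23}2>0.
\]
Otherwise the negative differences again come from the initial run. If there are one, two or three of them, they contribute $-1$, $-6$ or $-10$, while $\frac34B(x)$ is at least $3$, $\frac{15}2$ or $15$ respectively.

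\emph{The case $d \geq 7$.} Put $D:=d-2$. Then $\epsilon=\frac12-\frac1{2D}$ and $\frac1{2D} \leq \gamma \leq \frac14$. Consider the sets
\[
I_k:=\{i : x_i \geq k+1\} \quad (k \geq 0), \qquad J_k:=\{i : x_i \leq -k\} \quad (k \geq 1).
\]
By admissibility, a nonempty $I_k$ is an interval $[b,d-1-k]$, and a nonempty $J_k$ is an interval $[k,d-1-b]$, for some integer $b \geq 1$ depending on the set. In both cases $k \leq D$, and the set has $L=d-k-b$ elements. In terms of indicator functions,
\[
x_i=\sum_k1_{I_k}(i)-\sum_k1_{J_k}(i), \qquad \binom{x_i}2=\sum_kk\,1_{I_k}(i)+\sum_kk\,1_{J_k}(i).
\]
Write $\chi(I):=1_I(2)-2\cdot1_I(1)$. The left hand side of \eqref{eq:comb} is then the sum, over the nonempty sets, of the numbers
\begin{align*}
P_k&:=L\Big(\frac b2-\frac k{2D}-\gamma\Big)-\gamma D\chi(I_k) \quad \text{for } I_k, \\
R_k&:=L\Big(\frac b2-\frac k{2D}+\gamma\Big)+\gamma D\chi(J_k) \quad \text{for } J_k.
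\end{align*}

The set $I_0$ is nonempty, and
\[
P_0-\Big(\frac{d-1}2-\gamma\Big)=(d-1-b)\Big(\frac{b-1}2-\gamma\Big)-\gamma D\chi(I_0).
\]
This is zero for $b=1$. It is $(D-1)(\frac14-\gamma) \geq 0$ for $b=2$, and it is nonnegative for $b \geq 3$, where $\chi(I_0)=0$. It remains to show that the other terms have a nonnegative sum.

For $k \geq 2$ we have $\chi(J_k) \geq 0$, so $R_k \geq 0$. For $J_1$ we have $L+b=D+1$, so $Lb \geq D$ and $R_1 \geq \frac D2-2\gamma D \geq 0$.

Finally consider $I_k$ with $k \geq 1$. If $b \geq 3$, then $\chi(I_k)=0$ and $P_k \geq 0$. If $b=1$, then $\chi(I_k) \leq -1$ and $D-k \leq L \leq D$, so $P_k \geq (D-k)^2/(2D)$. This covers the case $k=D$, which forces $b=1$. If $b=2$, then $\chi(I_k)=1$ and $L=D-k$. Hence for both $b=1$ and $b=2$ we get
\[
P_k \geq \frac{(D-k)^2}{2D}-\frac k4=\frac38(D-2k)+\frac{(D-2k)^2}{8D} \geq \frac38(D-2k).
\]
Since $I_{k+1} \subset I_k$, the indices $1 \leq k \leq D-1$ with $I_k \neq \emptyset$ and $b \leq 2$ form a segment $\{1,\dots,K\}$, where $0 \leq K \leq D-1$. Their total contribution is at least $\frac38K(D-1-K) \geq 0$.
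\end{proof}

\subsection{Proof of the Clifford type inequality}
\begin{proof}[Proof of Theorem \ref{thm:clifford}]
The group $H^1(T_{\bP^2}(e))$ vanishes for $e \neq -3$. For $0 \leq j \leq d-4$ this gives
\[
h^0(Q_C(j))=h^0(T_{\bP^2}(j-1))=(j+1)(j+3).
\]
Thus $s_{j+2}(Q_C)=1/2$, and $\sigma(Q_C)=(d-1)/2$.

Let $M \not\cong Q_C$ be as in the statement. Serre duality and Riemann--Roch give $s_i(M^\vee(1))=s_{d-i}(M)$. As $Q_C^\vee(1) \cong Q_C$, we may assume that $m \leq 1/2$. By Lemma \ref{lem:tangent}, $Q_C$ is stable of slope $1/2$, so $\Hom(Q_C,M)=0$. Applying $\Hom(-,M)$ to \eqref{eq:euler}, we obtain
\begin{equation} \label{eq:koszul}
3w_0 \leq w_1.
\end{equation}
By stability, $H^0(M(j))=0$ for $j<0$ and $H^1(M(j))=0$ for $j \geq d-3$. Hence
\[
s_0=s_d=0, \quad s_1=m, \quad s_{d-1}=1-m, \quad \sigma:=\sigma(M)=\sum_{i=0}^{d-1}s_i.
\]
If $d=4$, then $w_1=4m+2$, and \eqref{eq:koszul} gives $\sigma=2+2m-w_0 \geq (4+2m)/3$.

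Now let $d \geq 5$, and take the numbers $\rho_{i,l}$ of Lemma \ref{lem:rho}. By property (2), $\rho_{0,l}=0$ and $\rho_{d-1,l}=1$ for all $l$. For $\omega \in [0,1)$, put
\[
x_i(\omega):=\#\{l : \rho_{i,l}>\omega\}-i.
\]
By property (1), the set on the right is $\{0,\dots,x_i+i-1\}$, and the sequence $x(\omega)$ is admissible. Properties (2) and (3) become
\[
\int_0^1x_i\,d\omega=m+s_i-s_{i+1}, \qquad
s_i \geq \int_0^1\Big((1-m)x_i+\binom{x_i}2\Big)d\omega.
\]
Summing over $i$, we find
\begin{gather*}
\int_0^1\sum_ix_i\,d\omega=dm, \qquad
\int_0^1\sum_i\Big(i-\frac{d-1}2\Big)x_i\,d\omega=\sigma, \\
\int_0^1B(x)\,d\omega \leq \sigma-dm(1-m).
\end{gather*}
Also $\int_0^1(x_2-2x_1)\,d\omega=w_1-3w_0 \geq 0$ by \eqref{eq:koszul}. Integrating \eqref{eq:comb} therefore gives
\begin{equation} \label{eq:integrated}
(1+\epsilon)\sigma \geq \frac{d-1}2+\gamma(dm-1)+\epsilon dm(1-m).
\end{equation}

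For $d=5$ and $d=6$, this reads
\begin{align*}
7\sigma &\geq 11+10m-5m^2=7f_5(m)+\big(9m^2-4m+\tfrac12\big), \\
15\sigma &\geq 28+30m-18m^2=15f_6(m)+\big(42m^2-30m+\tfrac{11}2\big).
\end{align*}
The two quadratics in parentheses have negative discriminant, so they are positive. For $d \geq 7$ we have $\epsilon=2\gamma$, and \eqref{eq:integrated} reads
\[
\sigma \geq \frac{d-1}2-\frac{d(d-3)}{2(3d-7)}(1-m)(1-2m).
\]
Here $\frac{d(d-3)}{2(3d-7)} \leq \frac{d-4}3$, because $(3d-8)(d-7) \geq 0$. This proves $\sigma \geq f_d(m)$.

Finally, $f_d \geq (d+4)/6$ if $d \neq 6$, and for $d=6$ we found $\sigma \geq 28/15>5/3$.
\end{proof}

\section{BG inequality on surfaces} \label{sec:surface}
From now on we put $a(n,d):=(1+c(n,d))/2$. In the four cases of Theorem \ref{thm:main} it equals $\frac n{n-1}$, $1$, $\frac43$ and $\frac{n+1}n$ respectively. The inequality \eqref{eq:main} becomes
\begin{equation} \label{eq:aform}
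\xi(E) \leq \frac t2-a(n,d)\,t(1-t), \qquad t=\mu(E).
\end{equation}
For every slope $t \notin (0,1)$, the inequality \eqref{eq:aform} follows from Theorem \ref{thm:bg}.

In this section $X \subset \bP^3$ is a surface, and $C$ is a smooth plane section.

\begin{lem} \label{lem:rr}
Let $E$ be a semistable sheaf on $X$ of slope $t \in (0,1)$.
\begin{enumerate}
\item If $d=3$, then $\xi(E) \leq \frac t2-\frac13$.
\item If $d \geq 4$ and $E$ is locally free, then $\xi(E) \leq \frac t2-\frac1d\sigma(E|_C)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) we may replace $E$ by $E^{\vee\vee}$, so let $E$ be locally free. By semistability, $h^0(E(-1))=0$ and $h^2(E(d-4))=h^0(E^\vee)=0$. Riemann--Roch and the restriction sequences give
\[
1+\binom{d-1}3+\frac{d(d-4)}2t+d\,\xi(E)=\frac{\chi(E(d-4))}{\rk E} \leq \sum_{j=0}^{d-4}w_j(E|_C).
\]
For $d=3$ the sum is empty. For $d \geq 4$ we use \eqref{eq:sigma}.
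\end{proof}

\begin{prop} \label{prop:surface}
The inequality \eqref{eq:aform} holds for all semistable sheaves when $n=2$.
\end{prop}
\begin{proof}
Let $0<t<1$, and put $u:=t(1-t) \leq 1/4$. We first treat $d \leq 3$, where the result is classical.

For $d=1$ we may assume that $E$ is stable. Its rank $r$ is at least two, and $r^2(1+2\xi(E)-t^2)=\chi(E,E) \leq 1$. Hence $\xi(E) \leq \frac12t^2-\frac38 \leq \frac t2-2u$.

For $d=2$, suppose that there is a counterexample, and choose it by Lemma \ref{lem:restriction} with $a=1$, $g=0$. Then $E|_C$ is semistable on the conic $C \cong \bP^1$, so $t=1/2$. As $h^0(E(-1))=h^2(E(-1))=0$, we get $\ch_2(E)=\chi(E(-1)) \leq 0$. This is \eqref{eq:aform}, a contradiction.

For $d=3$, use Lemma \ref{lem:rr} (1) and $\frac43u \leq \frac13$.

Let $d \geq 4$. Suppose that there is a counterexample, and choose it by Lemma \ref{lem:restriction} with $a=3/2$, $g=0$. Then $E$ is locally free and $t \leq 1/2$. The bundle $E|_C$ has a filtration whose factors $M$ are stable, with slopes $m$ in the interval
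\[
[m_-,m_+]=\Big[\frac{3t-1}2,\frac{3t}2\Big].
\]
By Lemma \ref{lem:rr} (2), we reach a contradiction once we show that
\begin{equation} \label{eq:goal}
\sigma(E|_C) \geq \frac32du.
\end{equation}

\emph{Case 1: $t \leq 1/3$.} Here $-\frac12 \leq m \leq \frac12$. If $m>0$, then Theorem \ref{thm:clifford} implies
\begin{equation} \label{eq:weak}
\sigma(M) \geq 1+(d-3)\big(\tfrac32m-m^2\big).
\end{equation}
Indeed, this is an equality for $M=Q_C$. For $d=4$ it follows from $m^2-\frac56m+\frac13>0$. For $d=5,6$ it follows from $\frac32m-m^2 \leq 2m(1-m) \leq \frac12$. For $d \geq 7$ it follows from $\frac32m-m^2=\frac12-\frac12(1-m)(1-2m)$.

Since $m \leq \frac32t$, the inequality \eqref{eq:weak} gives
\[
\sigma(M) \geq 1+\tfrac32(d-3)(1-t)m.
\]
This also holds if $m \leq 0$, by Corollary \ref{cor:negative} and $\frac32(1-t) \geq 1$. Averaging, we get $\sigma(E|_C) \geq 1+\frac32(d-3)u$. As $u \leq 2/9$, this proves \eqref{eq:goal}.

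\emph{Case 2: $1/3<t \leq 1/2$ and $d \geq 5$.} Here $0<m_-<\frac12<m_+<1$, and $t=tm_-+(1-t)m_+$. By Theorem \ref{thm:clifford} and the concavity of $f_d$,
\[
\sigma(E|_C) \geq tf_d(m_-)+(1-t)f_d(m_+)=
\begin{cases}
\frac32+\frac32(d-4)u & (d=5,6), \\
\frac{d-1}2-\frac{d-4}2u & (d \geq 7).
\end{cases}
\]
In both cases \eqref{eq:goal} follows from $u \leq 1/4$.

\emph{Case 3: $1/3<t \leq 1/2$ and $d=4$.} Consider the affine function
\[
h(m):=\frac32+\frac{1-2t}{2-3t}\Big(m-\frac12\Big).
\]
We have $h(m_-)=1+t=f_4(m_-)$ and $h(m_+) \leq 2-t=f_4(m_+)$. By concavity, $h \leq f_4$ on $[m_-,m_+]$. Also $h(1/2)=\sigma(Q_C)$. Hence $\sigma(M) \geq h(m)$ for every factor, and
\[
\sigma(E|_C) \geq h(t)=\frac32-\frac{(1-2t)^2}{2(2-3t)} \geq \frac32-\frac32(1-2t)^2=6u.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Put $g:=\frac{d+4}{3d(d-1)}$ and $\kappa:=\frac{d(d-3)}2$. Then $dg \leq 1$ and $(\kappa+d)g=\frac{d+4}6$. Let $\phi$ be as in Section \ref{sec:restr}, with this $g$ and with $a=3/2$. It suffices to prove $\xi(E) \leq \frac t2-\phi(t)$.

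Suppose that this fails, and choose $E$ by Lemma \ref{lem:restriction}. By Proposition \ref{prop:surface} we must have $\phi(t)=g$. Filter $E|_C$ with stable factors $M$, refining its HN filtration. Their slopes satisfy $m \leq g/(1-t) \leq t+g<1$. We claim that
\[
\sigma(M)-\kappa m \geq dg-\kappa t.
\]
For $m \leq 0$, the left hand side is at least $1$ by Corollary \ref{cor:negative}. For $m>0$, it is at least $\frac{d+4}6-\kappa(t+g)=dg-\kappa t$ by Theorem \ref{thm:clifford}. Averaging gives $\sigma(E|_C) \geq dg$. By Lemma \ref{lem:rr} (2), $\xi(E) \leq \frac t2-g$, a contradiction.
\end{proof}

\section{BG inequality on hypersurfaces} \label{sec:hyper}
\subsection{Induction on the dimension}
\begin{thm} \label{thm:general}
The inequality \eqref{eq:aform} holds for every semistable sheaf on a smooth hypersurface of dimension $n \geq 2$.
\end{thm}
\begin{proof}
The case $n=2$ is Proposition \ref{prop:surface}. Let $n \geq 3$, and put $a:=a(n,d)$ and $a':=1/(2-a)$. Then $a'=a(n-1,d)$, unless $(n,d)=(3,3)$.

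Suppose that there is a counterexample $E$, and choose it by Lemma \ref{lem:restriction} with this $a$ and $g=0$. Let $Y$ be a smooth hyperplane section. The HN factors $F$ of $E|_Y$ have slopes $m$ in
\[
[m_-,m_+]=[1-a(1-t),\ at].
\]
We claim that each of them satisfies
\begin{equation} \label{eq:factor}
\xi(F) \leq \frac m2-a'm(1-m).
\end{equation}
If $(n,d) \neq (3,3)$, this is the induction hypothesis. If $(n,d)=(3,3)$, then $a=\frac43$ and $a'=\frac32$. Suppose first that $\frac14<t \leq \frac12$. Then all the slopes $m$ lie in $(0,1)$. Averaging Lemma \ref{lem:rr} (1) gives $\xi(E)=\xi(E|_Y) \leq \frac t2-\frac13$, so $E$ is not a counterexample. Hence $t \leq \frac14$, and $m \leq \frac13$. Now \eqref{eq:factor} follows from Lemma \ref{lem:rr} (1) if $m>0$, and from Theorem \ref{thm:bg} if $m \leq 0$.

The average of $m$ is $t$. Averaging $(m-m_-)(m_+-m) \geq 0$ shows that the average of $m^2$ is at most
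\[
t^2+(t-m_-)(m_+-t)=t^2+(a-1)^2t(1-t).
\]
Hence the average of $m(1-m)$ is at least $a(2-a)\,t(1-t)$. By \eqref{eq:factor},
\[
\xi(E)=\xi(E|_Y) \leq \frac t2-a'a(2-a)\,t(1-t)=\frac t2-a\,t(1-t).
\]
This contradicts the choice of $E$.
\end{proof}

\subsection{Sharpness}
From $\ch(T_{\bP^N}(-1))=N+1-e^{-H}$ and the splitting principle, one computes that the bundle $\bigwedge^p(T_{\bP^N}(-1))$ has
\begin{equation} \label{eq:wedge}
\mu=t:=\frac pN, \qquad \xi=\frac{p(2p-N-1)}{2N(N-1)}=\frac t2-\frac N{N-1}\,t(1-t).
\end{equation}
These two numbers do not change under restriction to a hypersurface of dimension at least two.

\begin{prop} \label{prop:sharp}
On every smooth hypersurface $X$ of dimension $n \geq 2$, there is a semistable sheaf of slope $t \in (0,1)$ with equality in \eqref{eq:aform}.
\end{prop}
\begin{proof}
If $d=1$, take the stable bundle $T_{\bP^n}(-1)$, and use \eqref{eq:wedge} with $N=n$. If $d \geq 3$ and $(n,d) \neq (2,3)$, take $Q_X$, and use Lemma \ref{lem:tangent} and \eqref{eq:wedge} with $N=n+1$.

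If $d=2$, take a spinor bundle $\mcS$ (see \cite{ott88}, and \cite{lan08} for arbitrary characteristic). We twist it so that it has a resolution
\[
0 \to \mcO_{\bP^{n+1}}(-1)^{\oplus 2r} \to \mcO_{\bP^{n+1}}^{\oplus 2r} \to \mcS \to 0.
\]
Its push-forward under a finite linear projection $X \to \bP^n$ is trivial, so $\mcS$ is semistable. The resolution gives $\mu(\mcS)=1/2$ and $\xi(\mcS)=0$.

If $X$ is a cubic surface, take the pull-back $E$ of $T_{\bP^2}(-1)$ under a blow-down $X \to \bP^2$. It has rank two, degree three and $\ch_2(E)=-1/2$. Thus $\mu(E)=1/2$ and $\xi(E)=-1/12$. By Lemma \ref{lem:tangent}, its torsion free quotients of rank one have degree at least two, so $E$ is stable.
\end{proof}

Theorem \ref{thm:general} and Proposition \ref{prop:sharp} together prove Theorem \ref{thm:main}. In characteristic zero, exterior powers of semistable bundles are semistable. Hence, when $d \geq 3$ and $(n,d) \neq (2,3)$, the bundles $\bigwedge^pQ_X$ give equality at all the slopes $p/(n+1)$.

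\begin{proof}[Proof of Corollary \ref{cor:uniform}]
The inequality holds because $c(n,d) \geq 1$. For the second assertion, write $t=p/N$ with $N \geq 4$ as large as we like. If $d=1$, take $\bigwedge^p(T_{\bP^N}(-1))$. If $d \geq 2$, take its restriction to a smooth hypersurface of degree $d$ in $\bP^N$, which is semistable by Lemma \ref{lem:tangent}. By \eqref{eq:wedge}, $\xi$ tends to $t^2-t/2$ as $N \to \infty$.
\end{proof}

\end{document}
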